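\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\Sw}{\mathscr{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\allowdisplaybreaks

\begin{document}
\title[Failure of analytic regularity at the boundary]{On the failure of analytic regularity at the boundary for ``sums of squares'' of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, among H\"ormander sums of squares of linearly independent real analytic vector fields, the Morrey--Nirenberg theorem on analyticity up to the boundary holds only for elliptic operators. If the characteristic set is symplectic, so that solutions are analytic in the interior, analyticity for the Dirichlet problem fails at every noncharacteristic point of every analytic boundary, and the optimal Gevrey index is $2$. For contact structures in dimension three and data analytic on the closed domain, the answer depends on the characteristic foliation of the boundary: analyticity holds if the foliation is analytically linearizable, and fails if it has a limit cycle.
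\end{abstract}
\maketitle

\section{Introduction}
\noindent
This paper is concerned with the analytic regularity of the Dirichlet problem for sums of squares. On a connected open set $U\subset\R^n$ consider
\begin{equation}\label{P}
P(z,D)=\sum_{j=1}^m X_j^2(z,D)+i\sum_{j=1}^m b_j(z)X_j(z,D)+c(z),\qquad D=-i\partial .
\end{equation}
Here $b_j$, $c$ and the coefficients of the vector fields $X_j$ are real valued and analytic. Throughout, the $X_j$ are \emph{linearly independent at each point} and satisfy H\"ormander's condition. If brackets of length at most $r$ span, then locally (\cite{H67}, \cite{RS})
\begin{equation}\label{sub}
\|u\|_{1/r}\le C\|u\|_{\HH},\qquad \|u\|_{\HH}:=\|u\|+\sum_j\|X_ju\|,\qquad u\in C_0^\infty ,
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. The operator is elliptic exactly when $m=n$. Otherwise $\Char(P)=\{(z,\xi):\xi\neq0,\ X_j(z,\xi)=0\ \forall j\}$ is a manifold. It is symplectic at the points where the matrix
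\[
B=\big(\{X_j,X_l\}\big)_{j,l},\qquad \{a,b\}=\partial_\xi a\cdot\partial_zb-\partial_za\cdot\partial_\xi b,
\]
is invertible. If this happens everywhere, $P$ is analytic hypoelliptic, by the theorem of Treves \cite{Tr} and Tartakoff \cite{Ta}. The sub-Laplacian of the Heisenberg group is the basic example.

\begin{definition}
Let $\Omega$ be an open set with analytic boundary $S$. A point $z_0\in S\cap U$ is noncharacteristic if some $X_j(z_0)$ is transversal to $S$. A local solution at $z_0$ is a function $u\in C^\infty(V\cap\overline\Omega)$, $V$ a neighborhood of $z_0$, with
\[
Pu=0\ \text{ in }V\cap\Omega,\qquad u=0\ \text{ on }V\cap S .
\]
It is $G^s$ at $z_0$ if $|\partial^\nu u|\le C^{|\nu|+1}|\nu|!^s$ for all $\nu$ in a neighborhood of $z_0$ in $\overline\Omega$.
\end{definition}

At a noncharacteristic point, general analytic data reduce to zero data by the Cauchy--Kowalevski theorem. Weak solutions with smooth data are smooth up to such a point, by Kohn--Nirenberg \cite{KN} and Derridj \cite{D}; see \cite{St} for a recent general treatment. Jerison \cite{J} showed that this can fail at characteristic points. When $P$ is elliptic, local solutions are analytic at $z_0$, by Morrey and Nirenberg \cite{MN}.

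In the interior, solutions are $G^r$ (Derridj--Zuily \cite{DZ}). Microlocal versions are due to Albano, Bove and Chinni \cite{ABC} and, for analytic vectors, to Chinni and Derridj \cite{CD}. Nonanalytic solutions were found by Baouendi--Goulaouic \cite{BG}, M\'etivier \cite{M}, Christ \cite{C91} and many others, always in the presence of points where $B$ is singular. We show that at the boundary no degeneracy is needed.

\begin{theorem}\label{T1}
Let $z_0\in S$ be noncharacteristic, and assume that $B$ is invertible at some $(z_0,\xi_0)\in\Char(P)$. Then there is a local solution which is not $G^s$ at $z_0$ for any $s<2$. If $r=2$, every local solution is $G^2$ at $z_0$.
\end{theorem}

Both assertions apply to all the nonelliptic operators \eqref{P} covered by the Treves--Tartakoff theorem, whatever the shape of the boundary. With no hypothesis on $B$ or on $r$, we obtain the converse of the Morrey--Nirenberg theorem.

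\begin{theorem}\label{T2}
The following are equivalent:
\begin{itemize}
\item[a)] $P$ is elliptic;
\item[b)] for every $\Omega$ and every noncharacteristic $z_0$, each local solution is analytic at $z_0$;
\item[c)] for every $\Omega$ and every noncharacteristic $z_0$, each local solution is $G^s$ at $z_0$ for some $s<2$.
\end{itemize}
\end{theorem}

We turn to the global problem. Let $\HH(\Omega)$ be the closure of $C_0^\infty(\Omega)$ for $\|\cdot\|_\HH$. When $P:\HH(\Omega)\to\HH(\Omega)'$ is invertible, as it is for $P=\sum X_j^*X_j$ and $\Omega\Subset U$, we call its inverse $\GG$. If $n=3$, $m=2$, the planes spanned by $X_1,X_2$ cut a noncharacteristic boundary along a line field. Its integral curves form the \emph{characteristic foliation}. A \emph{limit cycle} is a closed leaf whose return map is not the identity.

\begin{theorem}\label{T3}
Let $n=3$, $m=2$, and let $X_1,X_2,[X_1,X_2]$ be everywhere independent. Let $\Omega\Subset U$ have analytic noncharacteristic boundary, and assume that $\GG$ exists.
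\begin{itemize}
\item[i)] If the characteristic foliation is defined by a closed nonvanishing analytic $1$-form, then $\GG$ maps $C^\omega(\overline\Omega)$ into itself.
\item[ii)] If it has a limit cycle, then $\GG g\notin C^\omega(\overline\Omega)$ for some $g\in C^\omega(\overline\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
Some comments on the statements.
\begin{itemize}
\item[i)] Thin solid tori around a closed curve transversal to the contact planes have noncharacteristic boundary. Among noncharacteristic boundaries, those with a hyperbolic limit cycle are open and dense in the $C^\infty$ topology, since the characteristic foliation is generically Morse--Smale \cite{G}. So global analyticity fails generically.
\item[ii)] Let $S$ be connected, hence a torus. If there is a closed leaf, Theorem \ref{T3} says that global analyticity holds if and only if all leaves are closed. If there is none and the rotation number is Diophantine, it holds, by the Herman--Yoccoz linearization theorem \cite{Y}. We do not decide the case of a Liouville rotation number without analytic linearization.
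\item[iii)] The mechanism is visible for $P=D_x^2+(D_y+xD_t)^2$ in $x>0$. If $k_0\neq0$ is a Schwartz solution of $(D_x^2+(x+\zeta_0)^2)k_0=0$ with $k_0(0)=0$, $\zeta_0\in\mathbb C$, then
\[
\int_1^\infty e^{i\tau t+i\zeta_0\sqrt\tau\,y-\sqrt\tau}\,k_0(\sqrt\tau\,x)\,d\tau
\]
is a local solution which is no better than $G^2$ at the origin.
\end{itemize}
\end{remark}

The proofs go as follows. The part of a symplectic $\Char(P)$ lying over $S$ has odd dimension, so the symplectic form has a null direction there. We attach to it a nonlinear eigenvalue problem on a half space and show that eigenvalues always exist. A Carleman estimate then shows that solutions of frequency $1/h$ cannot all decay much faster than $e^{-1/\sqrt h}$.

The link between nonlinear eigenvalues and nonanalyticity is due to Helffer \cite{He}, Pham The Lai--Robert \cite{PR} and Christ \cite{C91}; traces were used to find eigenvalues in \cite{CHL}. Our weights play the role of the deformations of \cite{GS}, \cite{ABC}, \cite{CD}. The nonsymplectic case of Theorem \ref{T2} is a boundary counterpart of \cite{M}, although we prove it directly. On manifolds without boundary, global analyticity in spite of local failure appears in \cite{Sj}, \cite{CH}, and global failure in \cite{C96}.

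\section{Background on exponential weights and wave packets}

We work either in the half space, $z=(x,y)\in\R_+\times\R^d$, or in the whole space, $z=y\in\R^d$. In the first case $x$ is a parameter in all pseudodifferential operators, and $\Sw$ consists of restrictions of Schwartz functions. We write $a^w=a^w(y,hD_y)$ for the Weyl quantization, $h\to0$, and $\operatorname{Op}(a)$ for the same with $h=1$.

Cut-off functions are $G^{3/2}$, take values in $[0,1]$, and are constant outside a compact set. Variable coefficients are cut off outside the region of interest. A quantity is \emph{negligible} if it is $O(e^{-M/\sqrt h})$ for every $M$.

\bigskip
\paragraph{\bf Weights.}
Let $\varphi(y,\eta)$ be real, $G^{3/2}$, and constant outside a compact set. Put
\[
E^t=\exp(t\varphi^w/\sqrt h),\quad |t|\le1,\qquad E=E^1 .
\]
These operators are self-adjoint, preserve $\Sw$, and have norm at most $e^{C/\sqrt h}$.

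\begin{lemma}\label{weights}
{\rm a)} Let $T$ be $y_j$, $a(y)(hD_y)^\nu$ or $a(hD_y)$, where $a$ is $G^{3/2}$ and constant outside a compact set. For each $N\ge1$, in the operator norm of $L^2$,
\[
E^tTE^{-t}=\sum_{l<N}\frac{t^lh^{-l/2}}{l!}\ad_{\varphi^w}^lT+O(h^{N/2}).
\]
{\rm b)} Let $a$ be a bounded function of $y$ alone or of $\eta$ alone. Suppose that $a_1a=a$ for a cut-off $a_1$ in the same variable, and that $\sup\varphi<0$ over $\supp a_1$. Then $\|Ea^w\|+\|a^wE\|\le Ce^{-c/\sqrt h}$.

\noindent{\rm c)} Let $\Theta=\chi_1(z)\vartheta(hD_y)$, where $\vartheta=1$ near a compact set of $\eta$'s outside which $\varphi\le-c<0$. If $v$ is supported in a fixed compact set near which $\chi_1=1$, then for every $N$
\[
\|(1-\Theta)Ev\|\le C_Nh^N(\|Ev\|+\|v\|).
\]
\end{lemma}

\begin{proof}
a) Put $Z=(y,hD_y)$. The commutator $[e^{i\theta Z},e^{i\theta'Z}]$ is $e^{i(\theta+\theta')Z}$ times a number of modulus at most $h|\theta||\theta'|$. Subtracting a constant, we may assume that $\varphi$ has compact support. By Fourier inversion and the Leibniz rule, $\varphi^w$ and $h^{-1}[\varphi^w,T]$ have the form $\int e^{i\theta Z}d\mu(\theta)$ with $\int e^{c|\theta|^{2/3}}d|\mu|\le C$. Since
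\[
\Big(\sum_{j\le l}|\theta_j|\Big)^l\le C^l\,l!^{3/2}\prod_{j\le l} e^{c|\theta_j|^{2/3}/2},
\]
we get $\|\ad^l_{\varphi^w}T\|\le (Ch)^l\,l!^{3/2}$. So the $l$-th term of Taylor's formula in $t$ has norm at most $(C\sqrt{hl})^l$. The remainder of order $l$ obeys the same bound times $e^{C/\sqrt h}$. Stop at $l=[h^{-2/3}]$.

b) The function $v_t=E^ta^wu$ is fixed by $E^ta_1^wE^{-t}$, so $\|v_t-a_1^wv_t\|\le C\sqrt h\|v_t\|$. G\aa rding's inequality gives $\langle\varphi^wv_t,v_t\rangle\le-c\|v_t\|^2$, that is, $\partial_t\|v_t\|\le-ch^{-1/2}\|v_t\|$. For $a^wE$ take adjoints.

c) By b), $(1-\vartheta^w)E$ is exponentially small. Take $\chi_0$ with $\chi_0v=v$ and $\chi_1=1$ near $\supp\chi_0$. Then $(1-\chi_1)Ev=(1-\chi_1)(E\chi_0E^{-1})Ev$, and a) applies.
\end{proof}

\paragraph{\bf Wave packets.}
Let the covector $\eta_0\,dy$ at $z=0$ be characteristic, with $B\neq0$ there. Denote by $\ell_j$ the quantization, with $h=1$, of the differential of $X_j(z,\xi)$ at this point. Put
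\begin{gather*}
A_j=\tfrac12\sqrt h\,(X_j+X_j^*),\qquad P_0=\sum_j\ell_j^2,\\
U_h\psi(z)=h^{-n/4}e^{iy\cdot\eta_0/h}\psi(z/\sqrt h).
\end{gather*}
Assume $\varphi(0,\eta_0)=0$ and $d\varphi(0,\eta_0)\neq0$. After a metaplectic transformation in the $y$ variables, which we leave implicit, $\operatorname{Op}(d\varphi(0,\eta_0))$ is multiplication by $\beta q$, where $\beta>0$ and $q$ is one of the new variables. By Taylor's formula, as operators on $\Sw$,
\begin{equation}\label{taylor}
\begin{gathered}
U_h^{-1}A_jU_h=\ell_j+O(\sqrt h),\qquad U_h^{-1}hPU_h=P_0+O(\sqrt h),\\
U_h^{-1}h^{-1/2}\varphi^wU_h=\beta q+O(\sqrt h).
\end{gathered}
\end{equation}
Some $[\ell_j,\ell_l]$ is a nonzero constant. Writing $\psi$ as a multiple of $[\ell_j,\ell_l]\psi$ and integrating by parts once, we get
\begin{equation}\label{dual}
|\langle v,U_h\psi\rangle|\le C\sqrt h\,\|v\|_\HH
\end{equation}
for $\psi$ in a bounded subset of $\Sw$ and $v$ vanishing at $x=0$.

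Fix a smooth function $\kappa(q)$ equal to $0$ for $q<-1$ and to $1$ for $q>1$.

\begin{definition}
An exponential solution is a smooth function $k\ne0$, vanishing at $x=0$, such that $P_0k=0$, $(1-\kappa)k\in\Sw$ and $e^{-\beta q}\kappa k\in\Sw$.
\end{definition}

Given $k$, we can and do fix
\begin{equation}\label{f}
f=f_0(x)e^{-|y|^2/2+y\cdot\theta},\quad f_0\in C_0^\infty(\R_+),\ \theta\in\mathbb C^d,\qquad \langle f,k\rangle\neq0 .
\end{equation}
Indeed, in the new variables these functions include all modulations of a Gaussian, while $k$ grows at most exponentially.

\begin{lemma}\label{mode}
Suppose that there is an exponential solution, and let $f$ be as in \eqref{f}. Then $\|EU_hf\|=O(1)$. Moreover, let $v_h$ have support in a fixed compact set, vanish at $x=0$, and satisfy
\[
\|v_h\|_\HH=O(h^{-1/2}),\qquad hP^*v_h=U_hf+r_h,
\]
where $r_h$ is bounded in $L^2$, vanishes in a fixed neighborhood of $0$, and $\|Er_h\|\to0$. Then $\|Ev_h\|$ is not $O(h^{-1/4})$.
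\end{lemma}

\begin{proof}
Let $f_t=U_h^{-1}E^tU_hf$. Conjugating the equations $(\partial_{y_j}+y_j-\theta_j)f=0$ by Lemma \ref{weights}a) gives $\|(\partial_{y_j}+y_j)f_t\|\le C\|f_t\|$. Hence $\|yf_t\|+\|D_yf_t\|\le C\|f_t\|$. Now $\varphi$ is a combination of the components of $(y,\eta-\eta_0)$ with coefficients that are bounded together with all their derivatives. It follows that $\|\partial_tf_t\|\le C\|f_t\|$, so $f_t$ is bounded.

If $\psi\in\Sw$ has compact support in $q$, then \eqref{taylor} gives, for any $v$,
\begin{equation}\label{flow}
\big|\partial_t\langle E^tv,U_he^{-t\beta q}\psi\rangle\big|\le C\sqrt h\,\|E^tv\| .
\end{equation}
With $v=U_hf$ this shows that $f_1\to e^{\beta q}f$ weakly.

Assume now $\|Ev_h\|=O(h^{-1/4})$. Put $k_+=\kappa k$, $k_-=k-k_+$ and $\psi=P_0k_+=-P_0k_-$. Pairing the equation with $U_hk_-$ and using \eqref{taylor}, \eqref{dual}, we find
\[
\langle f,k_-\rangle=-\langle v_h,U_h\psi\rangle+o(1).
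\]
Lemma \ref{weights}a) with $N=3$, applied to the terms of $h^2P$, gives
\[
E^{-1}hPE\,U_he^{-\beta q}k_+=U_he^{-\beta q}\psi+O(\sqrt h)\quad\text{in }L^2 .
\]
Pairing the equation with $EU_he^{-\beta q}k_+$ therefore yields
\[
\langle f,k_+\rangle=\langle Ev_h,U_he^{-\beta q}\psi\rangle+o(1).
\]
Finally $\|E^tv_h\|\le\|v_h\|^{1-t}\|Ev_h\|^t\le Ch^{-1/2+t/4}$. Adding the two identities and using \eqref{flow}, we get $|\langle f,k\rangle|\le C\int_0^1h^{t/4}dt+o(1)$. This contradicts \eqref{f}.
\end{proof}

\paragraph{\bf Duality.}
Let $z_0=0$ be noncharacteristic and $\omega=\Omega\cap\{|z|<\rho\}$. For small $\rho$, the Poincar\'e inequality along one of the fields and the Lax--Milgram lemma show that $P$ and $P^*$ are invertible from $\HH(\omega)$ to $\HH(\omega)'$. Let $f_h$ be a packet $U_hf$, centered either at $0$ (half space case) or at a point of $\omega$ (whole space case). Let $u_h\in\HH(\omega)$ solve
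\begin{equation}\label{uh}
hP^*u_h=f_h\quad\text{in }\omega .
\end{equation}
By \eqref{dual}, $\|u_h\|_\HH=O(h^{-1/2})$.

\begin{lemma}\label{baire}
Suppose that each local solution is $G^s$ at $0$ for some $s<2$. Then there is a neighborhood of $0$ such that, if $f_h$ is centered in it, $u_h$ and the $X_ju_h$ are negligible in $L^2(\omega\cap\{|z|>\rho'\})$ for every $\rho'>\rho/2$.
\end{lemma}

\begin{proof}
Let $\GG$ be the inverse of $P$ on $\omega$. For $g\in L^2(\omega\cap\{|z|>\rho/2\})$, $\GG g$ is a local solution. So this Hilbert space is the union of the closed sets
\[
\{g:\ |\partial^\nu\GG g|\le j^{|\nu|+1}|\nu|!^{2-1/j}\text{ in }\omega\cap\{|z|<1/j\},\ \forall\nu\},\qquad j\geq2 .
\]
They are convex and symmetric, so by Baire's theorem one of them contains a ball about $0$. If $f_h$ is centered in $|z|<\min(1/j,\rho/2)$, a Gevrey cut-off and Plancherel's theorem in $y$ give
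\[
h|\langle g,u_h\rangle|=|\langle\GG g,f_h\rangle|\le Ce^{-ch^{-1/s}}\|g\|,\qquad s=2-1/j .
\]
This is the claim for $u_h$. Caccioppoli's inequality gives it for $X_ju_h$.
\end{proof}

\section{The nonlinear eigenvalue problem on a half space}\label{model}

Assume the hypotheses of Theorem \ref{T1}. Solve $\sum_j\{X_j,x\}^2=1$ near $z_0$, with $x=0$ on $S$ and $x>0$ in $\Omega$. An analytic orthogonal change of the $X_j$ preserves the form \eqref{P}. We may thus renumber the fields and choose coordinates $(x,y)$, $d=n-1$, so that
\[
X_0=D_x,\qquad X_j=X_j(x,y,D_y)\quad(1\le j\le m-1),\qquad z_0=0 .
\]
Then $\xi_0=\eta_0\,dy$, $\ell_0=D_x$, and $\ell_j=\operatorname{Op}(\lambda_j)+a_jx$ for $j\ge1$, with independent linear forms $\lambda_j(y,\eta)$.

Since $B$ is invertible, $m=2\mu$ and the skew matrix $(\{\lambda_j,\lambda_l\})$ has a one-dimensional kernel. A constant rotation puts it in normal form, with $\lambda_1$ commuting with all $\lambda_j$. Then $a_1\neq0$, and we may take $a_1>0$. The fields being independent, we may also assume $\{\lambda_j,y_1\}=\delta_{j1}$. After a metaplectic transformation we have variables $(q,q',q'')$, $q'\in\R^{\mu-1}$, in which $y_1=q$, $\operatorname{Op}(\lambda_1)=D_q$ and $P_0=L(D_q)$. Here
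\begin{align*}
L(\zeta)&=H+2a_1\zeta x+\zeta^2,\\
H&=D_x^2+a_1^2x^2+\sum_{j=1}^{\mu-1}\Big[(\gamma_jD_{q'_j}+a_{2j}x)^2+(\gamma_jq'_j+a_{2j+1}x)^2\Big],\qquad\gamma_j>0 .
\end{align*}
We regard $H$ as an operator on $\R^\mu$. It is a magnetic Schr\"odinger operator with a linear vector potential and a positive definite quadratic potential $V$. We regard $L(\zeta)$ as an operator on $\{x>0\}$ with the Dirichlet condition. A translation in $x$ and a phase space translation in $q'$ show that, for real $\sigma$ and $\beta$,
\begin{equation}\label{shift}
L(\sigma+i\beta)\ \text{ is unitarily equivalent to }\ H+2i\beta a_1x-\beta^2\ \text{ on }\{x>\sigma/a_1\}.
\end{equation}
Let $\mathscr V_\sigma$ be the form domain, with norm $\|w\|_\sigma^2=\|w\|^2+\langle L(\sigma)w,w\rangle$.

\begin{proposition}\label{pencil}
There is $\beta>0$ such that:
\begin{itemize}
\item[a)] $L(\zeta_0)k_0=0$ for some $\zeta_0$ with $-\beta<\Im\zeta_0<0$ and some $0\neq k_0\in\Sw$ vanishing at $x=0$;
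\item[b)] $L(\sigma+i\beta):\mathscr V_\sigma\to\mathscr V_\sigma'$ has an inverse bounded uniformly for $\sigma\in\R$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step one}: eigenvalues exist. The operator
\[
K(\zeta)=L(0)^{-1/2}(2a_1\zeta x+\zeta^2)L(0)^{-1/2}
\]
is in the Schatten class of order $p=2\mu+1$. Hence $\Delta(\zeta)=\det_p(I+K(\zeta))$ is entire of finite order, and it vanishes exactly where $L(\zeta)$ is not invertible \cite[Ch.~9]{S1}. Its zeros are nonreal and symmetric about $\R$. Suppose that there are none. By Hadamard's theorem $\log\Delta$ is then a polynomial.

Let $\theta(t,\sigma)=\Tr e^{-tL(\sigma)}$. By \eqref{shift} and the min-max principle,
\[
\theta(t,\sigma)\le\Tr e^{-tH}\le Ct^{-\mu}e^{-ct}.
\]
Let $L_j$, $\theta_j$, $\Delta_j$ be the corresponding objects for the compression of $L(\zeta)$ to the span of the first $j$ eigenfunctions of $L(0)$. Then $\theta_j\uparrow\theta$ for real $\sigma$, and $\Delta_j\to\Delta$ locally uniformly. For a matrix $M$ one has $|\Tr e^{-M}|\le\Tr e^{-\Re M}$, by Schur triangularization and convexity. Therefore
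\[
|\theta_j(t,\zeta)|\le e^{t(\Im\zeta)^2}\Tr e^{-tH}.
\]
By the theorems of Vitali and Cauchy, $\partial_\sigma^N\theta_j\to\partial^N_\sigma\theta$, and both satisfy
\begin{equation}\label{cauchy}
|\partial_\sigma^N\theta(t,\sigma)|\le C_Nt^{N/2-\mu}e^{-ct}.
\end{equation}
Now $\log\Delta_j-\log\det L_j$ is a polynomial of degree less than $2p$. Frullani's formula gives $\partial_\sigma^N\log\Delta_j=-\int_0^\infty\partial_\sigma^N\theta_j\,dt/t$ for $N\ge2p$. In the limit we obtain $\int_0^\infty\partial_\sigma^N\theta\,dt/t=0$ for large $N$ and all real $\sigma$.

Take $\psi\neq0$ with $0\le\hat\psi\in C_0^\infty(\R_+)$. It is the $N$-th derivative of a Schwartz function, so for every $R>0$
\begin{equation}\label{zero}
\int_0^\infty\Big(\int_\R R^{-2\mu}\,\theta(t/R^2,R\sigma)\,\psi(\sigma)\,d\sigma\Big)\frac{dt}t=0 .
\end{equation}
By \eqref{cauchy} the inner integral is $O(t^{-\mu}\min(1,t^{N/2}))$, uniformly in $R$. We use next the classical limit
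\[
\lim_{t\to0}\,t^\mu\,\theta(t,\sigma/\sqrt t)=\theta_0(\sigma):=c\int_{x>\sigma/a_1}e^{-V}dx\,dq',\qquad c>0 .
\]
It follows from \eqref{shift} and the Feynman--Kac--It\^o formula \cite{S2}. Indeed, after dilating the space variables by $\sqrt t$ the Brownian loops shrink to points, and the magnetic flux through them tends to $0$. Letting $R\to\infty$ in \eqref{zero}, we get
\[
\int_0^\infty\Big(\int_\R\theta_0(\sqrt t\,\sigma)\psi(\sigma)\,d\sigma\Big)t^{-\mu-1}dt=0 .
\]
But $-\theta_0'$ is a centered Gaussian. So the inner integral is a fixed nonzero multiple of $\int_0^\infty e^{-c'\tau^2/t}\hat\psi(\tau)\,d\tau/\tau>0$, a contradiction.

Thus $\Delta(\zeta_0)=0$ for some $\zeta_0$ with $\Im\zeta_0<0$. The null functions of $L(\zeta_0)$ are in $\Sw$, by Agmon's estimate and elliptic regularity. Choose $\beta>|\Im\zeta_0|$ so that $\Delta$ has no zero on $\R+i\beta$.

\textbf{Step two}: the uniform bound. For bounded $\sigma$ it follows by continuity. We use the picture \eqref{shift}, where
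\[
\Re\langle L(\sigma+i\beta)w,w\rangle=\|w\|_\sigma^2-(1+\beta^2)\|w\|^2 .
\]
As $\sigma\to+\infty$ this form is coercive, because $\|w\|_\sigma\ge\sigma\|w\|$.

If the bound failed as $\sigma\to-\infty$, there would be approximate null vectors, bounded in the form domain of $H$ and bounded below in $L^2$. By compactness, $H+2i\beta a_1x-\beta^2$ would have a kernel on $\R^\mu$. However, the set of $\zeta$ for which $H+2a_1\zeta x+\zeta^2$ has a kernel on $\R^\mu$ is discrete, by the analytic Fredholm theorem. As in \eqref{shift}, it is also invariant under real translations. So it is empty.
\end{proof}

For any nonzero $k_1\in\Sw$, the function $e^{i\zeta_0q}k_0(x,q')k_1(q'')$ is an exponential solution.

\section{Proof of Theorem \ref{T1}}

We keep the coordinates and the number $\beta$ of Section \ref{model}. For $w$ vanishing at $x=0$ put $\|w\|_+^2=\|w\|^2+\sum\|A_jw\|^2$, and let $\|\cdot\|_-$ be the dual norm. Set
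\[
Q_\beta=\sum_{j=0}^{m-1}(A_j+i\beta\delta_{j1})^2 .
\]

\textbf{Step one}: \emph{there are $C$ and $\eps_0$ such that, if $\Theta=\chi_1(z)\vartheta(hD_y)$ has its symbol supported in $|z|<\eps_0$, $|\eta-\eta_0|<\eps_0$, then for small $h$}
\begin{equation}\label{apriori}
\|w\|_+\le C\big(\|Q_\beta w\|_-+\|(1-\Theta)w\|\big).
\end{equation}
We construct an operator which almost intertwines $A_j$ and $\ell_j$. For $j\ge1$ let $r_j$ be the difference between the symbol $X_j$ and its linear part at $(0,\eta_0)$, multiplied by $\chi((z,\eta-\eta_0)/\eps_0)$. Here $\chi\in C_0^\infty$ is fixed and equals $1$ on the ball of radius $2$. For $\alpha\in\R^{2d}$ write
\[
\tilde r_j(x,\alpha):=h^{-1/2}r_j\big(\sqrt h\,x,(0,\eta_0)+\sqrt h\,\alpha\big)=\int e^{i\sigma x+i\lambda(\alpha)}d\mu_j(\sigma,\lambda),
\]
where $\lambda$ runs over the linear forms. The function $r_j$ vanishes to second order, and the $L^1$ norm of the Fourier transform of its gradient is unchanged by this scaling. Hence
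\begin{equation}\label{wiener}
\int(|\sigma|+|\lambda|)\,d|\mu_j|\le C\eps_0 .
\end{equation}
With $\tilde r_0=0$, the symbolic calculus gives
\begin{equation}\label{trunc}
(\ell_j+\operatorname{Op}(\tilde r_j))\,U_h^{-1}\Theta=U_h^{-1}\Theta A_j+O(\sqrt h)\quad\text{on }L^2 .
\end{equation}

Let $\T_\alpha$ be the unitary phase space translations, so that $\T_\alpha^*\operatorname{Op}(a)\T_\alpha=\operatorname{Op}(a(\cdot+\alpha))$. For a Hilbert--Schmidt operator $\Gamma$ we have the resolution of the identity
\begin{equation}\label{res}
\int\|\Gamma\T_\alpha^*u\|^2d\alpha=(2\pi)^d\|\Gamma\|_{HS}^2\|u\|^2 .
\end{equation}
Fix test functions $g$ on $\R$ and $\gamma$ on $\R^{2d}$ of $L^2$ norm one. For $R\ge1$ put $g_R=R^{-1/2}g(\cdot/R)$ and $\Gamma=\operatorname{Op}(R^{-d}\gamma(\cdot/R))$. Then
\[
\|[\operatorname{Op}(\lambda),\Gamma]\|_{HS}\le C|\lambda|/R,\qquad \|\Gamma(1-e^{i\operatorname{Op}(\lambda)})\|_{HS}\le CR|\lambda| .
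\]
As the $\lambda_j$ are independent, there is a continuous $\alpha'=\alpha'(x_0,\alpha)$ with $\lambda_j(\alpha')=\tilde r_j(x_0,\alpha)$ for all $j\geq1$. By \eqref{res},
\[
(W_0u)(x_0,\alpha)=g_R(x-x_0)\,\T_{\alpha'}\T_\alpha\Gamma\T_\alpha^*u
\]
is an isometry from $L^2$ into $L^2(dx_0\,d\alpha;L^2)$. Clearly $D_xW_0-W_0D_x=O(1/R)$. For $j\ge1$, the choice of $\alpha'$ shows that $\ell_jW_0-W_0(\ell_j+\operatorname{Op}(\tilde r_j))$ is obtained from $W_0$ by replacing $\Gamma$ with
\[
[\operatorname{Op}(\lambda_j),\Gamma]+\int e^{i\sigma x_0+i\lambda(\alpha)}\,\Gamma\big(1-e^{i\sigma(x-x_0)}e^{i\operatorname{Op}(\lambda)}\big)\,d\mu_j .
\]
By \eqref{res}, \eqref{wiener} and Minkowski's inequality, its norm is $O(1/R+R\eps_0)$.

Let $W=W_0U_h^{-1}\Theta$. Given $\delta>0$, choose $R$, then $\eps_0$, then $h$. By \eqref{trunc} we get $\|\ell_jW-WA_j\|\le\delta$ for all $j$. The adjoint relations $\|W^*\ell_j-A_jW^*\|\le\delta$ also hold, on the natural domains. For $j\ge1$ this is because $A_j$ and $\ell_j$ are self-adjoint. For $j=0$ it is because $W$ acts in $x$ by a dilation and a smooth multiplication, which preserve the Dirichlet condition.

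Let $Q^0=L(D_q+i\beta)$, and define the model norms with $\ell_j$ in place of $A_j$. For $\Psi$ in the model form domain we obtain
\[
\langle Q^0Ww,\Psi\rangle=\langle Q_\beta w,W^*\Psi\rangle+O(\delta)\|w\|_+\|\Psi\|_+,\qquad\|W^*\Psi\|_+\le C\|\Psi\|_+ .
\]
By Proposition \ref{pencil}b) and the Fourier transform in $q$, $Q^0$ is boundedly invertible, also on Hilbert space valued functions. Therefore
\[
\|\Theta w\|=\|Ww\|\le C\|Q_\beta w\|_-+C\delta\|w\|_+ .
\]
Since $\Re\langle Q_\beta w,w\rangle=\|w\|_+^2-(1+\beta^2)\|w\|^2$, a small $\delta$ gives \eqref{apriori}.

\medskip
\textbf{Step two}: \emph{singular solutions.} Let $0<\rho<\eps<\eps_0$ be small, with $16\beta\rho<\eps^2$. Put
\[
\varphi=\psi\cdot(\beta y_1-|\eta-\eta_0|^2)-(1-\psi),
\]
where the cut-off $\psi$ has compact support in $|y|<2\rho$ and equals $1$ near $\{|y|\le\rho,\ |\eta-\eta_0|\le\eps\}$. Then $\varphi\le-\eps^2/8$ for $|\eta-\eta_0|\ge\eps/2$.

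Suppose that each local solution is $G^s$ at $0$ for some $s<2$. Let $f$ be as in \eqref{f} and $u_h$ as in \eqref{uh}. Put $v_h=\chi u_h$, where $\chi$ is supported in $|z|<\rho$ and equals $1$ near $|z|\le\rho/2$. By Lemma \ref{baire}, $hP^*v_h=U_hf+r_h$ with $r_h$ negligible. Thus $w=Ev_h$ satisfies $\|Qw\|=O(1)$, where $Q=EhP^*E^{-1}$.

With $c_j=\{X_j,\varphi\}$, Lemma \ref{weights}a) gives $EA_jE^{-1}=A_j+ic_j^w+O(\sqrt h)$. Hence, from the norm $\|\cdot\|_+$ to the norm $\|\cdot\|_-$,
\begin{equation}\label{diff}
Q-Q_\beta=2i\sum_jA_j(c_j-\beta\delta_{j1})^w-\Big(\sum_jc_j^2-\beta^2\Big)^w+O(\sqrt h).
\end{equation}
Take $\Theta$ as in Lemma \ref{weights}c), with symbol supported in $|z|<\rho$, $|\eta-\eta_0|<\eps$. There $c_j=\beta\delta_{j1}+O(\eps)$, so
\[
\|Q_\beta w\|_-\le O(1)+(C\eps+o(1))\|w\|_+
\]
with $C$ independent of $\eps$ and $\rho$. For small $\eps$, \eqref{apriori} gives $\|w\|=O(1)$. This contradicts Lemma \ref{mode} and proves the first assertion.

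\medskip
\textbf{Step three}: \emph{$G^2$ regularity when $r=2$.} This is the boundary form of the estimate of \cite{DZ}, and we include it for completeness. Let $u$ be a local solution. Let $\chi$ have small support and equal $1$ near $0$, and let $\psi$ vanish near $0$ and equal $1$ on $\supp d\chi$. For small $\delta$ and large $\tau$ put
\[
v=\chi e^{-\delta\tau\psi}u,\qquad w=Fv,\qquad F=\exp\big(\delta^2\tau\min\{(|D_y|/\tau^2-1)_+,1\}\big).
\]
We have $|\log F(\eta)-\log F(\eta')|\le\delta^2\min(|\eta-\eta'|/\tau,\tau)\le\delta^2|\eta-\eta'|^{1/2}$, and $F$ is constant for $|\eta|\ge2\tau^2$. Schur's test on the Fourier side gives $FaF^{-1}=a+O(1/\tau)$ for compactly supported $G^{3/2}$ functions $a$, and $FX_jF^{-1}=X_j+O(\delta^2\tau)$.

As $Fe^{-\delta\tau\psi}[P,\chi]u$ is bounded, the energy inequality yields $\|w\|_\HH\le C\delta\tau\|w\|+O(1)$. Apply \eqref{sub} to the extension by zero of $\chi_1w$, where $\chi_1\chi=\chi$, and note that $\chi_1w=w+O(1/\tau)\|w\|$. Since $F=1$ for $|\eta|\le\tau^2$, we get $\|w\|\le\|v\|+C\tau^{-1}\|w\|_\HH$. For small $\delta$ it follows that $\|w\|_\HH=O(\tau)$.

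Let $\chi_0$ be supported where $v=u$ for all $\tau$. Then $\chi_0u$ and $D_x(\chi_0u)$ have $L^2$ norm $O(e^{-c\tau})$ on the frequencies $|\eta|\ge3\tau^2$. Hence near $0$
\[
\|\partial_x^j\partial_y^\nu u\|\le C_0C_1^{|\nu|}C_2^{\,j}\,(j+|\nu|)!^2
\]
for $j=0,1$. Solve $Pu=0$ for $\partial_x^2u$ and apply Leibniz's rule. If $1\ll C_1\ll C_2$, the bound follows for all $j$ by induction. Sobolev's inequality completes the proof. \qed

\section{Proof of Theorem \ref{T2}}

The implication a) $\Rightarrow$ b) is \cite{MN}, and b) $\Rightarrow$ c) is trivial. Assume c) and $m<n$. Let $\alpha_0=(0,\xi_0)$ be a point of $\Char(P)$ where $B$ has maximal rank. This rank is positive by H\"ormander's condition, and less than $m$ by Theorem \ref{T1}. It is constant near $\alpha_0$. In this section the weights act in all $n$ variables.

\medskip
\textbf{Step one}: \emph{the weight.} Choose linear coordinates so that $(\{X_j,z_1\}(\alpha_0))_j$ is a unit vector of $\ker B(\alpha_0)$, and let $\Omega=\{z_1>0\}$. Since $\R^m=\ker B\oplus\operatorname{Ran}B$, there are analytic functions $d_j$, vanishing at $\alpha_0$, such that
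\[
g(\alpha)=z_1-|\alpha-\alpha_0|^2+\sum_jd_jX_j-M\sum_jX_j^2
\]
satisfies $e:=(\{X_j,g\})_j\in\ker B$ on $\Char(P)$ near $\alpha_0$, whatever $M$ is. For large $M$ we have, near $\alpha_0$,
\begin{equation}\label{g}
g\le z_1-\tfrac12|\alpha-\alpha_0|^2,\qquad|e|\ge\tfrac12 .
\end{equation}
Fix a small $\eps$ and then $\rho\ll\eps^2$. Since $dg=dz_1$ at $\alpha_0$, there is $\alpha_1\in\Char(P)$ with $g(\alpha_1)>0$, so close to $\alpha_0$ that Lemma \ref{baire} applies to packets centered at $\alpha_1$. Put
\[
\varphi=\psi\cdot b\,\big(\exp(\lambda g)-\exp(\lambda g(\alpha_1))\big)-(1-\psi),\qquad b,\lambda>0 .
\]
Here $\psi=1$ near $\{|z|\le\rho,\ |\xi-\xi_0|\le\eps\}$ and $\psi$ is supported in $\{|z|<2\rho,\ |\xi-\xi_0|<2\eps\}$. By \eqref{g},
\begin{equation}\label{neg}
\varphi\le-c<0\quad\text{where }|\xi-\xi_0|\ge\eps/2\ \text{ or }\ z_1\le g(\alpha_1)/2 .
\end{equation}

\textbf{Step two}: \emph{a Carleman estimate.} Let $p=\sum X_j^2$ and $F=\sum e_jX_j$ as symbols, and let $\mu=b\lambda\exp(\lambda g)$. By Lemma \ref{weights}a), microlocally where $\psi=1$,
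\[
Q:=EhP^*E^{-1}=Q_1+iQ_2+R,
\]
where $\|Rw\|\le C\sqrt h\|w\|_+$ and
\[
Q_1=(p/h-\mu^2|e|^2)^w,\qquad Q_2=h^{-1/2}(2\mu F)^w .
\]
Because $Be=0$, each $\{X_j,F\}$ vanishes on $\Char(P)$. So $\{p,F\}$ is a quadratic form in the $X_j$ with smooth coefficients. For any constant $C_1$,
\begin{multline*}
\{p/h-\mu^2|e|^2,\,2\mu F\}+C_1\mu\,(p/h-\mu^2|e|^2)
=\frac\mu h\big(4\lambda F^2+2\{p,F\}+C_1p\big)\\
+\mu^3\big(4\lambda|e|^4+2\{F,|e|^2\}-C_1|e|^2\big)+\sum_js_jX_j,
\end{multline*}
with smooth $s_j$ independent of $h$. Choose $C_1$, and then $\lambda$, both independent of $b$. We can arrange that the first term on the right is $h^{-1}\sum s_{jl}X_jX_l$ with $(s_{jl})$ symmetric and positive definite, and that the second is positive.

The quantization of the first term is $\sum A_js_{jl}^wA_l+O(h)$. For $w$ microlocalized where $\psi=1$, G\aa rding's inequality therefore gives
\[
\langle i[Q_1,Q_2]w,w\rangle\ge\sqrt h\,\big(c\|w\|_+^2-C\|Q_1w\|\|w\|\big).
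\]
Now $\|(Q_1+iQ_2)w\|^2\ge\|Q_1w\|^2+\langle i[Q_1,Q_2]w,w\rangle$. Absorbing $R$, we conclude that
\begin{equation}\label{carl}
h^{1/4}\|\Theta w\|\le C\|Q\Theta w\|+C_Nh^N\|w\|
\end{equation}
whenever the symbol of $\Theta$ is supported in $\{|z|<\rho,\ |\xi-\xi_0|<\eps\}$.

\medskip
\textbf{Step three}: \emph{conclusion.} Linearize at $\alpha_1$. After a constant rotation of the fields, $e(\alpha_1)$ is a positive multiple of the first basis vector. Then $\ell_1$ commutes with all the $\ell_j$, and $\{X_j,\varphi\}(\alpha_1)=\beta\delta_{j1}$ with $\beta$ proportional to $b$. After a metaplectic transformation, $\operatorname{Op}(d\varphi(\alpha_1))=\beta q$ and
\[
P_0=D_q^2+H'(q',D_{q'})+|D_{q''}|^2 .
\]
Here $H'$ is a harmonic oscillator with lowest eigenvalue $\gamma>0$, since $B\neq0$. The variables $q''$ may be absent, and there may be further variables which do not appear. Let $k_0$ be the ground state of $H'$, and let $k_1$ be a function of the variables other than $q,q'$ with $0\neq\hat k_1\in C_0^\infty$. For large $b$,
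\[
k=\exp\big(q\sqrt{\gamma+|D_{q''}|^2}\big)\,k_0k_1
\]
is an exponential solution.

Take $f$ as in \eqref{f}, and $u_h$ as in \eqref{uh} with the packet centered at $\alpha_1$. Put $v_h=\chi u_h$, where $\chi\in C_0^\infty(\omega)$ equals $1$ near $\{|z|\le\rho/2,\ z_1\ge g(\alpha_1)/4\}$. By Lemma \ref{baire}, the error $r_h$ is the sum of a negligible term and of a bounded term supported in $z_1\le g(\alpha_1)/4$. By \eqref{neg} and Lemma \ref{weights}b), $\|Er_h\|\to0$.

Hence $w=Ev_h$ satisfies $\|Qw\|=O(1)$. Lemma \ref{weights}c) gives $\|Q\Theta w\|\le O(1)+h^N\|w\|$, and then \eqref{carl} gives $\|w\|=O(h^{-1/4})$. This contradicts Lemma \ref{mode}. \qed

\section{Proof of Theorem \ref{T3}}

Near $S$, rotate the real fields $iX_1,iX_2$ into an analytic frame $N,Y$, with $Y$ tangent to $S$ and $N$ pointing into $\Omega$. Let $\mathscr D$ be the plane field which they span.

\medskip
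\textbf{Proof of i).} We make the solution depend on parameters, as in \cite{A}. Let $\pi$ be the projection onto $S$ along the integral curves of $N$. By the contact condition, $z\mapsto(\pi z,\pi_*\mathscr D_z)$ identifies a neighborhood of $S$ with an open subset of the projectivized tangent bundle of $S$. It takes $\mathscr D$ to the canonical contact structure, and $S$ to the graph of the characteristic line field. So a diffeomorphism of $S$ preserving the foliation lifts to a map preserving $\mathscr D$ and $S$.

Let $\varpi$ be the closed form, and let $T$ be an analytic vector field on $S$ with $\varpi(T)=1$. The flows of $Y$ and $T$ preserve $\varpi$. Let $\kappa_\theta$ be the lift of $\exp(\theta_1Y)\exp(\theta_2T)$, for small $\theta\in\R^2$.

If $u=\GG g$ with $g\in C^\omega(\overline\Omega)$, then $u_\theta=u\circ\kappa_\theta$ solves $P_\theta u_\theta=g\circ\kappa_\theta$ near $S$. Here $P_\theta$ is a polynomial of degree two in $X_1,X_2$ whose coefficients are analytic in $(z,\theta)$. On a thin collar $\omega$ it is an analytic family of invertible operators $\HH(\omega)\to\HH(\omega)'$. Let $\chi$ equal $1$ near $S$ and vanish near the inner boundary of $\omega$. Then
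\[
P_\theta(\chi u_\theta)=\chi\,g\circ\kappa_\theta+[P_\theta,\chi]u_\theta .
\]
The right side is analytic in $\theta$, since $u$ is analytic in $\Omega$ by \cite{Tr}, \cite{Ta}. So $\chi u_\theta$ is analytic in $\theta$ with values in $L^2$.

For smooth $\psi$ supported near $S$, Green's formula reads
\[
\langle P_\theta u_\theta,\psi\rangle-\langle u_\theta,P_\theta^*\psi\rangle=\int_Sa_\theta\cdot\big((Nu)\circ\kappa_\theta\big)\,\overline\psi ,
\]
with $a_\theta$ analytic and nonvanishing. Thus $(Nu)|_S\circ\kappa_\theta$ is analytic in $\theta$ with values in a Sobolev space on $S$. As $\theta\mapsto\kappa_\theta(z)$ is a local diffeomorphism into $S$, the analytic wave front set of $Nu|_S$ is empty. By the theorems of Cauchy--Kowalevski and Holmgren, $u$ is analytic up to $S$.

\medskip
\textbf{Proof of ii).} Suppose that $\GG$ preserves $C^\omega(\overline\Omega)$.

\textbf{Step one}: \emph{coordinates.} Let $\gamma(t)$, $|t|<t_0$, be an analytic arc in $S$, transversal to the foliation, with $\gamma(0)$ on the limit cycle. Since the return map is analytic, $0$ is an isolated fixed point. Reversing $Y$ if necessary, we may assume that it is repelling on one side.

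The map $(x',y',t)\mapsto\exp(x'N)\exp(y'Y)\gamma(t)$ is a local diffeomorphism near $x'=0$. In these coordinates $\mathscr D$ is spanned by $\partial_{x'}$ and $\partial_{y'}+x'e\,\partial_t$, with $e\neq0$ analytic. Reversing $t$ if necessary, we have $e>0$. Put
\[
y=\int_0^{y'}\sqrt{e(0,\cdot,t)},\qquad x=\frac{x'e}{\partial_{y'}y+x'e\,\partial_ty}.
\]
In the coordinates $(x,y,t)$ let $Z_0=D_x$ and $Z_1=D_y+xD_t$. For a positive analytic function $a$,
\[
P':=a^{-1}P^*=\sum_{j,l=0}^1g^{jl}Z_jZ_l+\sum_{j=0}^1b'_jZ_j+c',\qquad g^{jl}=\delta_{jl}+O(x).
\]
The tangential variables are now $(y,t)$, with $\eta_0=(0,1)$, and $P'$ takes the place of $P^*$ in Lemma \ref{mode}. At each point of $x=0$ the model is $L(\zeta)=D_x^2+(x+\zeta)^2$. Fix $\beta$ and $f$ for it.

\medskip
\textbf{Step two}: \emph{low frequencies.} For $|t_1|<t_0/2$ let $f_h$ be the packet $aU_hf$ centered at $(0,0,t_1)$, cut off at a distance independent of $t_1$. Let $u_h\in\HH(\Omega)$ solve $hP^*u_h=f_h$, and extend it by zero.

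By Baire's theorem, $\GG$ maps the bounded holomorphic functions on a large ball of $\mathbb C^3$ continuously to those on some complex neighborhood of $\overline\Omega$. Shifting the contour in $t$, we obtain for the Euclidean Fourier transform
\[
h|\hat u_h(\xi)|=|\langle f_h,\GG e^{iz\cdot\xi}\rangle|\le Ce^{C|\xi|-c/h}.
\]
So $\hat u_h$ is negligible for $|\xi|\le c_1/h$, with $c_1>0$ independent of $t_1$.

The inverse iterates of the return map shrink a fundamental interval on the repelling side to arbitrarily small length. Hence the iterates have arbitrarily large derivatives at points $t_1$ of nonclosed leaves. Since $dt$ annihilates $\mathscr D$ along $S$, we can fix $t_1$ and $T>0$ so that the Euclidean length of $dt$ at $(0,T,t_1)$ is less than $c_1/4$. Translate $t$ so that $t_1=0$. The leaf is not closed, so $(x,y,t)$ is a true chart near $[0,\rho]\times\mathscr R$, where $\mathscr R=[-\eps,T+\eps]\times[-\eps,\eps]$ and $\eps$, $\rho$ are small.

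Let $\chi_h$ be supported in a small neighborhood of $(0,T,0)$, with $G^{3/2}$ norm at most $e^{C/\sqrt h}$. Let $\Xi$ be a Fourier multiplier in the chart which cuts off $hD_{x,y,t}$ to a small neighborhood of $(0,0,1)$. Then
\begin{equation}\label{low}
\Xi(\chi_hu_h)\ \text{ is negligible.}
\end{equation}
Indeed, the phases involved have Euclidean gradient less than $c_1/(2h)$. By Gevrey nonstationary phase, the corresponding test functions have Euclidean Fourier transform $O(e^{C/\sqrt h-c|\xi|^{2/3}})$ for $|\xi|\ge c_1/h$. Plancherel's theorem gives \eqref{low}. We take $\eps$ and $\rho$ small compared with these two neighborhoods.

\medskip
\textbf{Step three}: \emph{the weight.} Let $\Phi(y,t)=\Phi_0(y)-\Lambda t^2$, where $\Phi_0\in G^{3/2}$ equals $\beta y$ for $y\le T-\eps$ and $-1$ for $y\ge T$. Take $\Lambda\geq1$ so large that $\Phi<0$ on $\partial\mathscr R$. The number $\rho$ will be fixed after $\Lambda$. Put
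\[
\varphi=\psi\cdot(\Phi-\Lambda'|\eta-\eta_0|^2)-(1-\psi),
\]
where $\psi$ has compact support and equals $1$ near $\mathscr R\times\{|\eta-\eta_0|\le\rho/10\}$. Take $\Lambda'$ so large that $\varphi\le-1$ for $|\eta-\eta_0|\ge\rho/20$.

Let $\Psi(x)\ge0$ be a bounded $G^{3/2}$ function which vanishes for $x\le\rho/2$ and exceeds $1+\max\varphi$ for $x\ge3\rho/4$. We use $\tilde E=e^{-\Psi/\sqrt h}E$ in place of $E$. Lemma \ref{mode} remains valid, because the additional terms in its proof are $O(h^\infty)$ on $U_h\Sw$.

Let $v_h=\chi u_h$, with $\chi$ supported in $\{x<\rho\}\times\mathscr R$ and equal to $1$ except near $\partial\mathscr R$ and for $x>3\rho/4$. By Lemma \ref{weights}b), $hP'v_h=U_hf+r_h$ with $\|\tilde Er_h\|\to0$. So $w=\tilde Ev_h$ satisfies $\|Qw\|=O(1)$, where $Q=\tilde EhP'\tilde E^{-1}$.

\medskip
\textbf{Step four}: \emph{the estimate.} Define $Q_\beta$ and the norms $\|\cdot\|_\pm$ with $A_j=\sqrt hZ_j$. Let $\vartheta$ be as in Lemma \ref{weights}c), supported in $|\eta-\eta_0|<\rho/10$. After the Fourier transform in $(y,t)$ and a dilation, $Q_\beta$ becomes $\tau L((\sigma+i\beta)/\sqrt\tau)$, with $\tau$ close to $1$ on $\supp\vartheta$. Proposition \ref{pencil}b) therefore gives
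\[
\|w\|_+\le C\big(\|Q_\beta w\|_-+\|(1-\vartheta^w)w\|\big).
\]
The $Z_j$ have coefficients independent of $(y,t)$. So, where $\psi=1$, conjugation by $\tilde E$ adds $-i\Psi'$ to $A_0$ and $i(\Phi_0'-2\Lambda xt)$ to $A_1$, up to $O(\sqrt h)$; the constant $\Lambda'$ does not enter. The $g^{jl}$ change by $O(\sqrt h)$. Arguing as in \eqref{diff} and using Lemma \ref{weights}c), we get
\begin{equation}\label{last}
\|w\|_+\le O(1)+(C\Lambda\rho+o(1))\|w\|_++C'\big(\|w\|_{L^2(x\ge\rho/2)}+\|\chi_Tw\|\big).
\end{equation}
Here $C$ is independent of $\rho$, and the cut-off $\chi_T(y,t)$ has small support and equals $1$ near $\mathscr R\cap\{y\ge T-\eps\}$. Fix $\rho$ with $C\Lambda\rho<1/2$.

For $x\ge\rho/2$ and $\eta\in\supp\vartheta$ we have $\eta_1+x\eta_2\ge\rho/4$. Hence
\[
\|w\|_{L^2(x\ge\rho/2)}\le o(1)(\|w\|_++1).
\]
Next let $w_T=\tilde E\chi_Tv_h=\chi_Tw+O(\sqrt h)\|w\|$, and let $\Xi=\vartheta^w\vartheta_0(hD_x)$, where $\vartheta_0$ has small support and equals $1$ near $0$. Since $w_T$ vanishes at $x=0$ and $\|A_0w_T\|\le C\|w\|_+$, we have
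\[
\|(1-\Xi)w_T\|\le o(1)(\|w\|_++1).
\]
On the other hand, Lemma \ref{weights}a) gives
\[
\Xi w_T=E\,\Xi\big(e^{-\Psi/\sqrt h}\chi_T\chi u_h\big)+O(\sqrt h)\|w\|,
\]
and the first term is negligible by \eqref{low}. Thus \eqref{last} yields $\|w\|=O(1)$, which contradicts Lemma \ref{mode}. \qed

\end{document}
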